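# Continuity of weak solutions to degenerate and singular evolution equations with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vergara and Zacher proved that weak solutions of $\partial_t(k*(u-u_0))-\operatorname{div}a(t,x,u,Du)=b(t,x,u,Du)$ with $p$-growth are bounded. We strengthen boundedness to continuity, in the interior and up to the boundary, for every $p\in(1,\infty)$ and every kernel $k$ of type $\mathcal{PC}$. Solutions are Hölder continuous in space. Their modulus of continuity in time is a power of the $L^1$-modulus of continuity of the kernel $l$ defined by $k*l=1$. This gives a De Giorgi–Nash theorem for the time-fractional $p$-Laplace equation and characterizes the kernels for which such a theorem holds. We also prove the sup bound for a larger range of growth exponents.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded domain, $\Omega_T=(0,T)\times\Omega$, and $p,\gamma>1$. Primes on exponents denote Hölder conjugates, and $*$ is convolution in time over $(0,t)$. We study

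$$\partial_t\big(k*(u-u_0)\big)-\operatorname{div}a(t,x,u,Du)=b(t,x,u,Du)\quad\text{in }\Omega_T. \tag{1.1}$$

The following assumptions are in force throughout.

- **(K1)** $k\in L^1_{loc}([0,\infty))$ is nonnegative and nonincreasing, and $k*l=1$ for some $l\in L^1_{loc}([0,\infty))$. Such a kernel is said to be of type $\mathcal{PC}$. Necessarily $l\ge0$.
- **(Q1)** $a(t,x,\xi,\eta)\cdot\eta\ge C_0|\eta|^p-c_0|\xi|^\gamma-\varphi_0(t,x)$.
- **(Q2)** $|a(t,x,\xi,\eta)|\le C_1|\eta|^{p-1}+c_1|\xi|^{r/p'}+\varphi_1(t,x)$.
- **(Q3)** $|b(t,x,\xi,\eta)|\le C_2|\eta|^{p/\gamma'}+c_2|\xi|^{\gamma-1}+\varphi_2(t,x)$.

Here $C_i,c_i,r>0$, and the functions $a$, $b$ and $\varphi_i\ge0$ are merely measurable. For boundary estimates we use the positive density condition:

- **(D)** There is $\delta\in(0,1)$ such that $|Q_\rho(x_0)\setminus\Omega|\ge\delta|Q_\rho(x_0)|$ for all $x_0\in\partial\Omega$ and $\rho\le1$, where $Q_\rho(x_0)=x_0+(-\rho,\rho)^N$.

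Let $u_0\in L^1(\Omega)$. A *weak subsolution* is a function $u\in L^p(0,T;W^{1,p}(\Omega))$ such that $A:=a(\cdot,u,Du)\in L^{p'}(\Omega_T)$, $B:=b(\cdot,u,Du)\in L^1(\Omega_T)$, and

$$\int_0^T\!\!\int_\Omega\Big(-\phi_t\,[k*(u-u_0)]+A\cdot D\phi-B\phi\Big)\le0\qquad\text{for all }0\le\phi\in C_c^\infty([0,T)\times\Omega).$$

For a *weak solution* equality is required. We say that $u\le K$ on the lateral boundary if $(u-K)_+\in L^p(0,T;W^{1,p}_0(\Omega))$. The structure conditions are preserved under $u\mapsto-u$, so statements about subsolutions have counterparts for supersolutions.

### 1.1 Previous results

The main theorem of Vergara and Zacher [VZ, Theorem 1.1] assumes (D) and

- **(K2)** $l\in L^q(0,T)$ for some $q>1$;
- **(Q4)** $\gamma<r$, where $r=\big(\frac1{q'}+\frac2N\big)\big/\big(\frac1{pq'}+\frac1{Nq}\big)$;
- **(Q5)** $\varphi_1^{p'}\in L^1(\Omega_T)$, and $\varphi_0,\varphi_2\in L^s(\Omega_T)$ for some $s>N/p+q'$.

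It concerns weak subsolutions in their energy class $\tilde V_{q,p}\subset L^{2q}(0,T;L^2)\cap L^p(0,T;W^{1,p})$, with $u_0\in L^2(\Omega)$. If $K\ge0$, $u_0\le K$, and $u\le K$ on the lateral boundary, it states that

$$\operatorname*{ess\,sup}_{\Omega_T}u\le2\Big(K+\max\big\{1,\,C\|u_+\|_{L^\gamma(\Omega_T)}^{\kappa}\big\}\Big), \tag{1.2}$$

with $C,\kappa>0$ independent of $u$. The case $p=2$ is due to Zacher [Z1]. Sup bounds for equations of porous medium type are in [WWZ].

Hölder continuity is known for uniformly elliptic linear equations, $a=\mathbf A(t,x)Du$. For the fractional derivative, Zacher proved it in the interior [Z2], and up to the boundary for $C^2$ domains and data in Besov trace spaces [Z3]. Allen, Caffarelli and Vasseur [ACV] treated nonlocal diffusion in space.

Kubica, Ryszewska and Zacher extended the interior result to distributed order derivatives [KRZ1], and then to the largest class of kernels I know of [KRZ2]. That result requires that

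- $k$ and $l$ are $C^1$ and nonincreasing;
- $t^{-1}\int_0^tl^q\le C\,l(t)^q$ for small $t$ and some $q>1$;
- $-t\dot k(t)\ge c\,k(t)$ for small $t$;
- $\dot k$ satisfies a further scaling bound.

For the ordinary time derivative and $p\ne2$, Hölder continuity is due to DiBenedetto and to Chen and DiBenedetto; see [DB]. To my knowledge, no continuity theorem was available for (1.1) with $p\neq2$ and measurable coefficients, even for the fractional derivative.

### 1.2 New results

Fix $\sigma\in[1,\infty)$ and $m\in(1,\infty)$ such that

$$\varepsilon:=1-\frac1m-\frac N{p\sigma}>0. \tag{1.3}$$

For a function $\psi$ on $(0,T)\times\mathbb R^N$ put

$$[\psi]:=\operatorname*{ess\,sup}_{0<t<T}\Big(\int_0^tl(t-\tau)\,\|\psi(\tau)\|_{L^\sigma}^m\,d\tau\Big)^{1/m}.$$

Functions on $\Omega_T$ are extended by zero. Bounded functions on $\Omega_T$ always satisfy $[\psi]<\infty$. Under (K2), Hölder's inequality gives

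$$[\psi]\le\|l\|_{L^q(0,T)}^{1/m}\|\psi\|_{L^{mq'}(0,T;L^\sigma)}. \tag{1.4}$$

For $\sigma=s$ and $m=s/q'$, condition (1.3) is exactly the inequality $s>N/p+q'$ of (Q5).

Extend $l$ by zero to negative times and set

$$d(\tau):=\int_0^T|l(t)-l(t-\tau)|\,dt,\qquad0\le\tau\le T.$$

The function $d$ is continuous and $d(0)=0$.

By *the data* we mean $N,p,\gamma,r,C_i,c_i,\sigma,m,\Omega$, together with upper bounds for $\|k\|_{L^1(0,T)}$, for $\|l\|_{L^1(0,T)}$, and for the quantity $[\,\cdot\,]$ assumed finite in the statement at hand.

**Theorem 1 (continuity).** *Let $p,\gamma>1$ be arbitrary, and suppose $[\varphi_0+\varphi_1^{p'}+\varphi_2]<\infty$. Let $u$ be a weak solution with $|u|,|u_0|\le M$.*

*(a) The function $u$ has a continuous representative on $(0,T]\times\Omega$. For $t_0\in(0,T)$ and compact $\Omega'\subset\Omega$,*

$$|u(t,x)-u(t',x')|\le C\big(|x-x'|+d(|t-t'|)\big)^\theta \tag{1.5}$$

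*on $[t_0,T]\times\Omega'$. The exponent $\theta\in(0,1)$ depends only on $N,p,\gamma,C_0,C_1,\sigma,m$. The constant $C$ depends only on the data, $M$, $t_0$ and $\Omega'$.*

*(b) Assume also (D), and that $u-u_*\in L^p(0,T;W_0^{1,p}(\Omega))$, where $\|u_*\|_{C^\beta(\overline{\Omega_T})}\le M$ for some $\beta\in(0,1)$ and $u_*(0,\cdot)=u_0$. Then $u\in C(\overline{\Omega_T})$, $u=u_*$ on the parabolic boundary, and (1.5) holds on all of $\overline{\Omega_T}$. Now $\theta$ depends also on $\beta,\delta$, and $C$ depends on the data, $M$, $\beta$ and $\delta$.*

**Theorem 2 (sup bound).** *Suppose $1<\gamma<\max\{2,p\}$ and $[\varphi_0+\varphi_2]<\infty$. Let $K\ge0$, and let $u$ be a weak subsolution with $u_0\le K$ and $u\le K$ on the lateral boundary. Then*

$$\operatorname*{ess\,sup}_{\Omega_T}u\le2\max\{K,C\},$$

*where $C$ depends only on the data.*

Neither theorem requires (K2). In contrast to (1.2), the bound in Theorem 2 contains no norm of $u$. Together they improve the theorem of [VZ] as follows.

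**Corollary 3.** *Assume the hypotheses of [VZ, Theorem 1.1], with $\gamma<r$ weakened to $\gamma<\max\{r,2,p\}$. Let $u\in\tilde V_{q,p}$ be a weak solution in the sense of [VZ] that is bounded on the lateral boundary, with $u_0\in L^\infty(\Omega)$. Then $u$ is bounded.*

*If also $\varphi_1^{p'}\in L^s(\Omega_T)$, then Theorem 1 applies to $u$. If in addition $l$ is nonincreasing, then $d(\tau)\le2\|l\|_{L^q}\tau^{1/q'}$, so (1.5) is a Hölder estimate in $(t,x)$.*

The range of $\gamma$ is strictly larger than (Q4) when $p>2q$ or $p<2N/(N+2)$. The condition on $\varphi_1$ is the analogue of the usual one in [DB] and holds trivially for the $p$-Laplacian. It cannot be omitted (Section 6).

For example, consider $\partial_t^\alpha(u-u_0)-\Delta_pu=f$ with $0<\alpha<1$, $1<p<\infty$ and bounded $u_0$. Bounded weak solutions are locally Hölder continuous whenever $f\in L^s(\Omega_T)$ with $s>N/p+1/\alpha$. This is the condition under which [VZ, Theorem 1.2] gives boundedness. Here $d(\tau)\le3\tau^\alpha$, and for bounded $f$ the constants $C,\theta$ in (1.5) are independent of $\alpha\in(0,1)$.

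Theorem 1 is also new for $p=2$, since it needs none of the additional kernel hypotheses of [KRZ2]. It identifies exactly which kernels give Hölder continuity.

**Corollary 4.** *For every $p>1$ and every kernel satisfying (K1), the following are equivalent.*

1. *Every bounded weak solution of $\partial_t(k*(u-u_0))-\Delta_pu=f$ with bounded $f$ and $u_0$ is Hölder continuous on compact subsets of $(0,T]\times\Omega$.*
2. *$d(\tau)=O(\tau^\beta)$ as $\tau\to0$, for some $\beta>0$.*

*If $l$ is nonincreasing, both are equivalent to (K2).*

### 1.3 Method

The difference $u(t,x)-u(t,x')$ solves an equation of the same type in $2N$ space variables. By antisymmetry it is nonpositive on at least half of each cube centred on the diagonal, *at every time*. So we never have to propagate measure information forward in time, which is a step that depends on the fine structure of $k$. We work on full cylinders $(0,T)\times Q_\rho$ and use only that the resolvents of the time operator are positive and have mass at most one.

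Doubling of variables is classical in arguments based on the maximum principle, notably those of Kruzhkov [Kr] and Ishii–Lions [IL]. Here it is combined with De Giorgi's energy method. The time regularization and the convexity inequality come from [Z1, VZ]. The quantity tracked in Lemma 3.3 is borrowed from Chen and DiBenedetto [DB, Chapter IV]. The translation modulus of $l$ appears in the compactness criterion of [WWZ].

## 2. Preliminaries

For $\lambda>0$ let $h_\lambda$ solve $h_\lambda+\lambda\,l*h_\lambda=\lambda l$. We use two standard consequences of (K1); see [CN], [VZ, §2] and [WWZ, §2].

- The kernels $l$ and $h_\lambda$ are nonnegative.
- If $X$ is a Banach space, $1\le\varrho<\infty$ and $f\in L^\varrho(0,T;X)$, then $h_\lambda*f\to f$ in that space as $\lambda\to\infty$ through the integers.

Convolving the defining equation with $k$ gives $k*h_\lambda=\lambda(1-1*h_\lambda)$. Hence

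$$0\le h_\lambda\le\lambda l,\qquad 1*h_\lambda\le1. \tag{2.1}$$

Put $\mathcal L_\lambda f=\lambda(f-h_\lambda*f)=\partial_t(k*h_\lambda*f)$. Then

$$l*\mathcal L_\lambda f=h_\lambda*f,\qquad h_\mu*\mathcal L_\lambda f=h_\lambda*\mathcal L_\mu f. \tag{2.2}$$

The first identity follows from the definition of $h_\lambda$. Both sides of the second equal $\partial_t(k*h_\lambda*h_\mu*f)$.

Let $u$ be a weak subsolution and $0\le\phi\in C_c^\infty(\Omega_T)$. Testing with $\int_0^\infty h_\lambda(\tau)\phi(t+\tau,x)\,d\tau$ and using Fubini's theorem gives

$$\mathcal L_\lambda(u-u_0)\le\operatorname{div}(h_\lambda*A)+h_\lambda*B\qquad\text{for all }\lambda>0 \tag{2.3}$$

in the sense of distributions. Equality holds for solutions.

**Lemma 2.1.** *Let $U\subset\mathbb R^n$ be bounded and open. Suppose that $V\in L^p(0,T;W^{1,p}(U))$, $V_0\in L^1(U)$, $\mathcal A\in L^{p'}$ and $\mathcal B\in L^1$ satisfy (2.3) on $(0,T)\times U$, in place of $u,u_0,A,B$.*

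*Let $H\in C^1(\mathbb R)$ be convex, with $H'$ nonnegative, bounded, Lipschitz and piecewise $C^1$. Let $\phi\ge0$ be Lipschitz on $\mathbb R^n$, with $\phi H'(V(t))\in W_0^{1,p}(U)$ for a.e. $t$. Put*

$$y=\int_U\phi\,\big(H(V)-H(V_0)\big),\qquad g=\int_U\Big(\mathcal B\,\phi H'(V)-\mathcal A\cdot D\big(\phi H'(V)\big)\Big).$$

*Then for every $\mu>0$, almost everywhere in $(0,T)$,*

$$y\le l*g\qquad\text{and}\qquad y\le h_\mu*(y+g/\mu).$$

*Proof.* Inequality (2.3) contains no time derivative, so for a.e. $t$ it holds in $\mathcal D'(U)$. By approximation it can be tested with the bounded nonnegative function $\phi H'(V(t))$. We have

$$\lambda^{-1}\mathcal L_\lambda(V-V_0)(t)=\big(1-(1*h_\lambda)(t)\big)(V(t)-V_0)+\int_0^th_\lambda(t-\tau)\big(V(t)-V(\tau)\big)\,d\tau .$$

The weights are nonnegative by (2.1), and $H'(\xi)(\xi-\xi')\ge H(\xi)-H(\xi')$. Therefore

$$H'(V)\,\mathcal L_\lambda(V-V_0)\ge\mathcal L_\lambda\big(H(V)-H(V_0)\big).$$

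It follows that $\mathcal L_\lambda y\le g_\lambda$, where $g_\lambda$ is defined like $g$ with $h_\lambda*\mathcal A$ and $h_\lambda*\mathcal B$ in place of $\mathcal A$ and $\mathcal B$. Moreover $g_\lambda\to g$ in $L^1(0,T)$.

Convolve this inequality with $l$ or with $h_\mu$, use (2.2), and let $\lambda\to\infty$. This gives $y\le l*g$ and $\mu(y-h_\mu*y)\le h_\mu*g$. ∎

From now on $n\in\{N,2N\}$. For $\psi\ge0$ on $\mathbb R^N$ define $\psi^\sharp$ on $\mathbb R^n$ by

$$\psi^\sharp=\psi\quad(n=N),\qquad\psi^\sharp(x,x')=\psi(x)+\psi(x')\quad(n=2N).$$

The next lemma shows that doubling the dimension does not change condition (1.3).

**Lemma 2.2.** *If $f\in W^{1,p}(\mathbb R^n)$, $0\le f\le1$ and $|\{f>0\}|\le S$, then*

$$\int\psi^\sharp f^p\le C\,\|\psi\|_\sigma\,\|Df\|_p^{p/m'}\,S^{\frac1m+\frac{p\varepsilon}n},\qquad C=C(N,p,\sigma,m).$$

*Proof.* Put $\vartheta=N/(p\sigma)<1$. For $n=N$, the Hölder and Gagliardo–Nirenberg inequalities give

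$$\int\psi f^p\le\|\psi\|_\sigma\|f\|_{p\sigma'}^p\le C\|\psi\|_\sigma\|Df\|_p^{p\vartheta}\|f\|_p^{p(1-\vartheta)} .$$

For $n=2N$, apply this in $x$ for fixed $x'$, integrate in $x'$ using Hölder's inequality, and then exchange $x$ and $x'$. This gives the same final bound for $\int\psi^\sharp f^p$.

Now $1-\vartheta=\frac1m+\varepsilon$ and $\vartheta+\varepsilon=\frac1{m'}$. Estimate $\|f\|_p^{p/m}$ by $S^{1/m}$. Estimate $\|f\|_p^{p\varepsilon}$ using the Poincaré inequality $\|f\|_p\le CS^{1/n}\|Df\|_p$. ∎

We also use the usual iteration lemma, which follows by induction. If $X_i\ge0$ and $X_{i+1}\le C\Theta^iX_i^{1+\varkappa}$, with $C,\varkappa>0$ and $\Theta>1$, then

$$X_0\le C^{-1/\varkappa}\Theta^{-1/\varkappa^2}\quad\Longrightarrow\quad X_i\le\Theta^{-i/\varkappa}X_0\ \text{ for all }i. \tag{2.4}$$

Finally, put

$$\bar p:=\frac p{m'}+\frac2m>1 .$$

## 3. A decay estimate on full cylinders

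In this section $Q_\rho=(-\rho,\rho)^n$, and a constant $C_*\ge1$ is fixed. Constants depend only on $N,p,\sigma,m,C_*$ and on the density parameter $\delta$ below. They do not depend on the kernel or on $T$.

**Definition.** Let $R,\Lambda>0$. A bounded nonnegative function $v\in L^p(0,T;W^{1,p}(Q_R))$ belongs to $\mathcal S(R,\Lambda)$ if there are $\lambda_0>0$ and $\psi\ge0$, with $\lambda_0^{1/m}[\psi]\le\Lambda$, such that

$$\int\zeta^pw^2\le E_\mu\bigg(\int\zeta^pw^2+\frac1\mu\int\Big(-\zeta^p|Dw|^p+C_*w^p|D\zeta|^p+\psi^\sharp\zeta^p\mathbf 1_{\{w>0\}}\Big)\bigg) \tag{3.1}$$

a.e. in $(0,T)$. Here $E_\mu f:=h_{\mu\lambda_0}*f$, and the integrals are over $Q_R$. The inequality is required for all $\mu>0$, all $w=(v-\kappa)_+$ with $\kappa\ge0$, and all Lipschitz $\zeta:\mathbb R^n\to[0,1]$ vanishing outside $Q_R$.

By (2.1) and Hölder's inequality,

$$E_\mu1\le1,\qquad E_\mu\|\psi\|_\sigma^m\le\mu\Lambda^m,\qquad E_\mu\int_{Q_1}\psi^\sharp\le C\mu^{1/m}\Lambda. \tag{3.2}$$

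The classes have the following scaling property. If $v\in\mathcal S(R,\Lambda)$, $\rho\le R$, $\kappa\ge0$ and $\omega>0$, then

$$\omega^{-1}\big(v(t,\rho z)-\kappa\big)_+\in\mathcal S\big(1,\ \rho^{p\varepsilon}\omega^{-\bar p}\Lambda\big). \tag{3.3}$$

To see this, change variables in (3.1) and divide by $\omega^2\rho^n$. After relabelling $\mu$, this is (3.1) with

$$\tilde\lambda_0=\omega^{p-2}\rho^{-p}\lambda_0,\qquad\tilde\psi(t,x)=\omega^{-p}\rho^p\psi(t,\rho x).$$

These satisfy $\tilde\lambda_0^{1/m}[\tilde\psi]=\rho^{p\varepsilon}\omega^{-\bar p}\lambda_0^{1/m}[\psi]$.

**Proposition 3.1.** *Let $\delta\in(0,1)$. There are $\theta_0\in(0,1)$ and $C$ with the following property. Suppose that $v\in\mathcal S(R,\Lambda)$ and that, for every $\rho\le R$,*

$$|\{v(t)=0\}\cap Q_\rho|\ge\delta|Q_\rho|\quad\text{for a.e. }t.$$

*Then, for every $\rho\le R$,*

$$\operatorname*{ess\,sup}_{(0,T)\times Q_\rho}v\le C\Big(\frac\rho R\Big)^{\theta_0}\Big(\|v\|_\infty+(\Lambda R^{p\varepsilon})^{1/\bar p}\Big).$$

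The proof needs two lemmas.

**Lemma 3.2.** *There is $\nu\in(0,1)$ such that the following holds. If $v\in\mathcal S(1,\nu)$, $v\le1$, and $|\{v(t)>0\}\cap Q_{1/2}|\le\nu$ for a.e. $t$, then $v\le\frac12$ a.e. in $(0,T)\times Q_{1/4}$.*

*Proof.* Put

$$\kappa_j=\tfrac12(1-2^{-j}),\qquad\rho_j=\tfrac14(1+2^{-j}),\qquad S_j(t)=\{v(t)>\kappa_j\}\cap Q_{\rho_j}.$$

Choose cutoffs $\zeta_j$ equal to $1$ on $Q_{\rho_{j+1}}$ and to $0$ outside $Q_{\rho_j}$, with $|D\zeta_j|\le2^{j+3}$. Let $w_j=(v-\kappa_j)_+$ and $f_j=\zeta_jw_j$.

Let $\psi_1=\psi+\mathbf 1_{(-1,1)^N}$. Then $\psi_1^\sharp\ge1+\psi^\sharp$ on $Q_1$, and $E_1\|\psi_1\|_\sigma^m\le C$. The numbers

$$Z_j=\Big\|E_1\int_{S_j}\psi_1^\sharp\Big\|_{L^\infty(0,T)}$$

are nonincreasing, and $Z_0\le C\nu$ by (3.2).

Inequality (3.1) with $\mu=1$ gives

$$\int\zeta_j^pw_j^2+E_1\int\zeta_j^p|Dw_j|^p\le C2^{jp}Z_j .$$

On $S_{j+1}$ we have $\zeta_j=1$ and $w_j\ge2^{-j-2}$. Hence, for a.e. $t$,

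$$|S_{j+1}(t)|\le C2^{j(p+2)}Z_j,\qquad E_1\|Df_j\|_p^p\le C2^{jp}Z_j. \tag{3.4}$$

The function $f_{j+1}$ vanishes outside $S_{j+1}$ and is at least $2^{-j-3}$ on $S_{j+2}$. Apply Lemma 2.2 to it at each time, then Hölder's inequality for $E_1$, and then (3.4). With $\varkappa=p\varepsilon/n$ we obtain

$$\begin{aligned}E_1\int_{S_{j+2}}\psi_1^\sharp&\le C2^{jp}\big(E_1\|\psi_1\|_\sigma^m\big)^{1/m}\big(E_1\|Df_{j+1}\|_p^p\big)^{1/m'}\big(2^{j(p+2)}Z_j\big)^{\frac1m+\varkappa}\\&\le C\Theta^jZ_j^{1+\varkappa}\end{aligned}$$

for some constant $\Theta$. Thus $Z_{j+2}\le C\Theta^jZ_j^{1+\varkappa}$.

Enlarge $\Theta$ so that $\Theta^{1/\varkappa}>2^{p+2}$. If $\nu$ is small, (2.4) gives $Z_j\le\Theta^{-j/\varkappa}Z_0$ for even $j$. By (3.4), $|S_{j+1}(t)|\to0$ for a.e. $t$, which is the assertion. ∎

Fix this $\nu$. Fix also the cutoff $\zeta(z)=\min\{1,\,2(1-\max_i|z_i|)_+\}$. It equals $1$ on $Q_{1/2}$, is positive in $Q_1$, and satisfies $|D\zeta|\le2$. Define

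$$P(v)=\operatorname*{ess\,sup}_{0<t<T}\int_{\{v(t)>0\}}\zeta^p\ \in[0,2^n].$$

**Lemma 3.3.** *Let $\delta\in(0,1)$. There are $\tau,\Lambda_1,c_*\in(0,1)$ with the following property. Suppose that $v\in\mathcal S(1,\Lambda_1)$, $v\le1$, $P(v)\ge\nu$, and*

$$|\{v(t)=0\}\cap Q_{1/2}|\ge\delta\quad\text{for a.e. }t. \tag{3.5}$$

*Then $\mathcal Tv:=\tau^{-1}(v-1+\tau)_+$ satisfies $P(\mathcal Tv)\le P(v)-c_*$.*

*Proof.* Put $L=1+2^{p+n}C_*$.

*Step 1: a form of De Giorgi's intermediate value lemma.* There is $\eta_0\in(0,\nu/2]$ such that every $f\in W^{1,p}(Q_1)$ with

$$0\le f\le1,\qquad|\{f=0\}\cap Q_{1/2}|\ge\delta,\qquad\int\zeta^pf^2\ge\frac\nu2,\qquad\int\zeta^p|Df|^p\le L$$

satisfies $\int\zeta^pf(1-f)\ge\eta_0$.

Otherwise there is a sequence of such functions along which the last integral tends to zero. It is bounded in $W^{1,p}_{loc}(Q_1)$. Since $p>1$, a subsequence converges a.e. to some $f\in W^{1,p}_{loc}(Q_1)$. This limit takes only the values $0$ and $1$, so it is constant. This contradicts $\int\zeta^pf^2\ge\nu/2$ and $\int_{Q_{1/2}}(1-f)\ge\delta$.

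*Step 2: an inequality at each time.* Write

$$P=P(v),\qquad y(t)=\int\zeta^pv^2,\qquad e(t)=\int\zeta^p|Dv|^p,\qquad\mu=L/\eta_0 .$$

We claim that

$$y(t)+\frac{L-1-e(t)}\mu\le P-\frac1\mu\quad\text{for a.e. }t. \tag{3.6}$$

If $e(t)>L$, this follows from $y(t)\le P$. Suppose $e(t)\le L$. Then either $y(t)<\nu/2\le P-\eta_0$, or Step 1 gives

$$y(t)=\int\zeta^pv-\int\zeta^pv(1-v)\le P-\eta_0 .$$

In both cases $y(t)\le P-L/\mu$, and (3.6) follows.

*Step 3: averaging.* We have $C_*\int v^p|D\zeta|^p\le L-1$ and $P-1/\mu\ge0$. Use (3.1) with $\kappa=0$ and this $\mu$, together with (3.6) and (3.2). If $\Lambda_1$ is small enough,

$$y\le P-\frac1\mu+C\mu^{\frac1m-1}\Lambda_1\le P-\frac1{2\mu}.$$

Since $v>1-\tau$ wherever $\mathcal Tv>0$, we get $(1-\tau)^2P(\mathcal Tv)\le P-\frac1{2\mu}$. Hence

$$P(\mathcal Tv)\le P-\frac1{2\mu}+2^{n+1}\tau .$$

Take $\tau=2^{-n-3}/\mu$ and $c_*=1/(4\mu)$. ∎

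*Proof of Proposition 3.1.* Fix an integer $J\ge2^n/c_*$ and put $\Lambda_0=\tau^{J\bar p}\min\{\Lambda_1,\nu\}$. We first show that

$$v\in\mathcal S(1,\Lambda_0),\ \ v\le1,\ \text{ and (3.5)}\quad\Longrightarrow\quad v\le1-\tfrac12\tau^J\ \text{ a.e. in }(0,T)\times Q_{1/4}. \tag{3.7}$$

For $j\le J$, the function $\mathcal T^jv=\tau^{-j}(v-1+\tau^j)_+$ is at most $1$ and satisfies (3.5). By (3.3) it belongs to $\mathcal S(1,\min\{\Lambda_1,\nu\})$.

If $P(\mathcal T^jv)\ge\nu$ for all $j\le J$, then Lemma 3.3 gives $P(\mathcal T^Jv)\le2^n-Jc_*\le0$, a contradiction. So $P(\mathcal T^jv)<\nu$ for some $j\le J$. Lemma 3.2 then gives $\mathcal T^jv\le\frac12$ on $(0,T)\times Q_{1/4}$, which proves (3.7).

Now let $v$ be as in the proposition. Choose $\theta_0\in(0,1)$ with $4^{-\theta_0}\ge1-\frac12\tau^J$ and $\theta_0\bar p\le p\varepsilon$. Put

$$R_i=4^{-i}R,\qquad\omega_i=4^{-i\theta_0}\Big(\|v\|_\infty+(\Lambda R^{p\varepsilon}/\Lambda_0)^{1/\bar p}\Big).$$

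Then $R_i^{p\varepsilon}\omega_i^{-\bar p}\Lambda\le\Lambda_0$ for all $i$.

Suppose $v\le\omega_i$ on $(0,T)\times Q_{R_i}$, as is true for $i=0$. By (3.3), we may apply (3.7) to $v(t,R_iz)/\omega_i$. This yields $v\le\omega_{i+1}$ on $(0,T)\times Q_{R_{i+1}}$. Induction completes the proof. ∎

## 4. Proof of Theorem 1

Constants $C$ now have the dependence allowed in Theorem 1. Put $\varphi=1+\varphi_0+\varphi_1^{p'}+\varphi_2$ on $\Omega_T$. Then $[\varphi]\le C$. Since $|u|\le M$,

$$A\cdot Du\ge C_0|Du|^p-C\varphi,\qquad|A|\le C_1|Du|^{p-1}+C\varphi^{1/p'},\qquad|B|\le C_2|Du|^{p/\gamma'}+C\varphi. \tag{4.1}$$

### 4.1 Two functions in the class $\mathcal S$

In the next lemma we translate the point $x_0$ to the origin.

**Lemma 4.1.** *Let $R\le1$, and let $\Phi:[0,T]\to[-2M,2M]$ be Lipschitz. Consider either of the following situations.*

*(i) $n=2N$, $Q_R(x_0)\subset\Omega$, $\Phi(0)\ge\operatorname{ess\,osc}_{Q_R(x_0)}u_0$, and*

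$$V(t,x,x')=u(t,x)-u(t,x')-\Phi(t).$$

*(ii) $n=N$, the hypotheses of Theorem 1(b) hold, $u_*\le\Phi$ on $[0,T]\times(Q_R(x_0)\cap\Omega)$, and*

$$V(t,x)=u(t,x)-\Phi(t).$$

*In case (ii), extend $V_+$ by zero outside $\Omega$. Then in both cases $V_+\in\mathcal S\big(R,\,C(1+\|\Phi'\|_\infty)\big)$, with $C_*$ depending only on $p,C_0,C_1$.*

*Proof.* We have $\mathcal L_\lambda(\Phi-\Phi(0))=h_\lambda*k*\Phi'$ and $|k*\Phi'|\le\|k\|_{L^1}\|\Phi'\|_\infty$.

In case (i), subtract the identity (2.3) in the variable $x'$ from the same identity in the variable $x$. This shows that $V$ satisfies (2.3) on $U=Q_R(x_0)\times Q_R(x_0)$, with

$$V_0=u_0(x)-u_0(x')-\Phi(0),\qquad\mathcal A=\big(A(t,x),-A(t,x')\big),\qquad\mathcal B=B(t,x)-B(t,x')-k*\Phi'.$$

Since $DV=(Du(t,x),-Du(t,x'))$, we have the key identity

$$\mathcal A\cdot DV=(A\cdot Du)(t,x)+(A\cdot Du)(t,x').$$

In case (ii), take $U=\Omega$, $V_0=u_0-\Phi(0)$, $\mathcal A=A$ and $\mathcal B=B-k*\Phi'$.

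In both cases $V\le4M$, and $V_0\le0$ on $Q_R\cap U$. Put $\lambda_0=2^{-p}C_0$. By (4.1) and Young's inequality,

$$\begin{gathered}\mathcal A\cdot DV\ge\lambda_0|DV|^p-C\varphi^\sharp,\qquad|\mathcal A|\le2C_1|DV|^{p-1}+C(\varphi^\sharp)^{1/p'},\\4M|\mathcal B|\le\tfrac14\lambda_0|DV|^p+C(1+\|\Phi'\|_\infty)\varphi^\sharp .\end{gathered} \tag{4.2}$$

Let $\kappa\ge0$ and $w=(V-\kappa)_+$, and let $\zeta$ be a cutoff as in (3.1). In case (i) it is clear that $\zeta^pw(t)\in W_0^{1,p}(U)$.

In case (ii), the function $\min\{V_+,(u-u_*)_+\}$ belongs to $L^p(0,T;W_0^{1,p}(\Omega))$ and equals $V_+$ on $Q_R\cap\Omega$. So again $\zeta^pw(t)\in W^{1,p}_0(U)$, and the zero extension of $V_+$ belongs to $L^p(0,T;W^{1,p}(Q_R))$.

Apply Lemma 2.1 with $\phi=\zeta^p$, $H'(\xi)=2\min\{(\xi-\kappa)_+,4M\}$ and $H(\kappa)=0$. Then $y=\int\zeta^pw^2$. By (4.2) and Young's inequality,

$$\begin{aligned}g&=2\int_{\{w>0\}}\Big(\mathcal B\zeta^pw-\zeta^p\mathcal A\cdot DV-p\,\zeta^{p-1}w\,\mathcal A\cdot D\zeta\Big)\\&\le\lambda_0\int\Big(-\zeta^p|Dw|^p+C_*w^p|D\zeta|^p+C(1+\|\Phi'\|_\infty)\varphi^\sharp\zeta^p\mathbf 1_{\{w>0\}}\Big),\end{aligned} \tag{4.3}$$

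with $C_*=C_*(p,C_0,C_1)$. The second inequality of Lemma 2.1, with $\mu\lambda_0$ in place of $\mu$, is now (3.1) with $\psi=C(1+\|\Phi'\|_\infty)\varphi$. ∎

### 4.2 Continuity in space

Suppose $\Phi\ge0$ in case (i). Then $V_+(t)$ vanishes on $\{u(t,x)\le u(t,x')\}$. By symmetry, this set fills at least half of every cube $Q_\rho(x_0)\times Q_\rho(x_0)$. Proposition 3.1 with $\delta=\frac12$ therefore gives, for $\rho\le R$ and a.e. $t$,

$$\operatorname*{ess\,osc}_{Q_\rho(x_0)}u(t)\le\Phi(t)+C(1+\|\Phi'\|_\infty)^{1/\bar p}(\rho/R)^{\theta_0}. \tag{4.4}$$

**Part (a).** Take $\Phi(t)=2M(1-t/t_0)_+$, which vanishes for $t\ge t_0$. Apply (4.4) with rational centres and radii. For all $t$ in a set $I\subset(t_0,T)$ of full measure, $u(t,\cdot)$ then has a $C^{\theta_0}$ representative on a fixed neighbourhood of $\Omega'$, with norm at most $C$.

**Part (b).** Let $\rho\le1$ and $R=\sqrt\rho$.

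First let $x_0\in\partial\Omega$. Extend $u_*(\cdot,x_0)$ by its final value beyond $T$, put $\tau=R^{p\varepsilon}$, and define

$$\Phi(t)=\min\Big\{M,\ \frac1\tau\int_t^{t+\tau}u_*(t',x_0)\,dt'+C(R^\beta+\tau^\beta)\Big\}.$$

For a suitable $C$, this function is admissible in Lemma 4.1(ii). It satisfies $R^{p\varepsilon}\|\Phi'\|_\infty\le2M$, and condition (D) supplies the density hypothesis of Proposition 3.1. Apply that proposition, and repeat the argument for $-u$. We get

$$|u(t,x)-u_*(t,x_0)|\le C\big(R^\beta+R^{p\varepsilon\beta}+R^{\theta_0}\big)\le C\rho^{\theta_1}\quad\text{a.e. in }(0,T)\times(Q_\rho(x_0)\cap\Omega) \tag{4.5}$$

for some $\theta_1>0$. The bound $C\rho^{\theta_1}$ holds trivially for $\rho>1$ as well.

Now let $x_0\in\Omega$. If $Q_R(x_0)\subset\Omega$, use (4.4) with the constant function $\Phi=\operatorname{osc}_{Q_R(x_0)}u_0\le CR^\beta$. Otherwise $Q_\rho(x_0)\subset Q_{2R}(x_1)$ for some $x_1\in\partial\Omega$, and we use (4.5) at $x_1$ with radius $2R$. In both cases,

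$$\operatorname*{ess\,osc}_{Q_\rho(x_0)\cap\Omega}u(t)\le C\rho^{\theta_2}\quad\text{for a.e. }t,$$

with a fixed $\theta_2>0$.

Using countable dense sets of centres and radii, we obtain a set $I\subset(0,T)$ of full measure with the following property. For $t\in I$ we have $\|u(t,\cdot)\|_{C^{\theta_2}(\overline\Omega)}\le C$ and, by (4.5), $u(t,\cdot)=u_*(t,\cdot)$ on $\partial\Omega$.

To treat both parts together, put $\theta_2=\theta_0$ in part (a).

### 4.3 Continuity in time

Let $\rho\le1$ and $Q_{2\rho}(x_0)\subset\Omega$. In part (a), require this cube to lie in the fixed neighbourhood of $\Omega'$. Call such pairs $(x_0,\rho)$ *admissible*. Put $e(t)=\int_{Q_\rho(x_0)}|Du|^p$.

Repeat the computation (4.3) with $V=u$, $\Phi=0$ and $\kappa=-2M$. Use a cutoff equal to $1$ on $Q_\rho(x_0)$ and vanishing outside $Q_{2\rho}(x_0)$, with $|D\zeta|\le1/\rho$. The functions in Lemma 2.1 then satisfy

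$$y\ge-C,\qquad g\le-\lambda_0e+C\rho^{-p}+C\|\varphi\|_\sigma .$$

The inequality $y\le l*g$ gives

$$l*e\le C\rho^{-p}\quad\text{a.e. in }(0,T). \tag{4.6}$$

Choose $0\le\chi\in C_c^\infty(Q_\rho(x_0))$ with $\int\chi=1$ and $\chi+|D\chi|\le C\rho^{-N-1}$. Put

$$\bar u(t)=\int u(t)\chi,\qquad G(t)=\int\big(B\chi-A\cdot D\chi\big).$$

Test the identity (2.3) with $\chi$, convolve with $l$, and let $\lambda\to\infty$. This gives

$$\bar u=\int u_0\chi+l*G. \tag{4.7}$$

By (4.1),

$$|G|\le C\rho^{-N-1}\big(1+e^{1/p'}+e^{1/\gamma'}+\|\varphi\|_\sigma\big).$$

Let $m_0=\min\{p',\gamma',m\}>1$ and $N_0=N+1+p$. From (4.6) and $[\varphi]\le C$ we obtain

$$\big(l*|G|^{m_0}\big)^{1/m_0}\le C\rho^{-N_0}\quad\text{a.e. in }(0,T). \tag{4.8}$$

Let $t'<t$ lie outside a null set, and write $d=d(t-t')$. Apply Hölder's inequality with the weight $|l(t-\tau)-l(t'-\tau)|$. This weight has integral at most $d$ over $(0,t)$, and it is bounded by $l(t-\tau)+l(t'-\tau)$. Hence

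$$|\bar u(t)-\bar u(t')|\le\int_0^t|l(t-\tau)-l(t'-\tau)|\,|G(\tau)|\,d\tau\le C\rho^{-N_0}d^{1/m_0'} .$$

Combining this with the spatial estimate gives

$$|u(t,x_0)-u(t',x_0)|\le C\rho^{\theta_2}+C\rho^{-N_0}d^{1/m_0'}. \tag{4.9}$$

Remove from $I$ the null sets belonging to rational admissible pairs. By continuity in $x_0$ and $\rho$, (4.9) then holds for all $t'<t$ in $I$ and all admissible pairs.

We also have

$$\tau=(1*k*l)(\tau)\le\|k\|_{L^1}\int_0^\tau l\le\|k\|_{L^1}\,d(\tau). \tag{4.10}$$

In particular $d>0$. Choose $\rho=d^{1/(2N_0m_0')}$. There are three cases.

- If $(x_0,\rho)$ is admissible, (4.9) bounds $|u(t,x_0)-u(t',x_0)|$ by $Cd^\theta$ for a suitable $\theta>0$.
- If the pair is not admissible in part (a), where $x_0\in\Omega'$, or if $\rho>1$ in part (b), then $d\ge1/C$. The same bound follows from $|u|\le M$.
- In the remaining case of part (b), $Q_{2\rho}(x_0)$ contains a boundary point. Comparing with that point bounds the difference by $C\rho^{\theta_2}+M|t-t'|^\beta$. By (4.10) this is at most $Cd^\theta$.

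So (1.5) holds for $t,t'\in I$. Since $d(\cdot)$ is continuous and $d(0)=0$, the function $u$ extends continuously to all times in question, and (1.5) persists.

In part (b), the lateral boundary values are retained by continuity. By (4.7) and (4.8), for fixed $\chi$,

$$\Big|\bar u(t)-\int u_0\chi\Big|\le C\rho^{-N_0}\Big(\int_0^tl\Big)^{1/m_0'}\to0\quad\text{as }t\to0 .$$

Letting the support of $\chi$ shrink to a point gives $u(0,\cdot)=u_0$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

In this section $\varphi=\varphi_0+\varphi_2$, and the constants $c,C>0$ depend only on the data. Since $\gamma<\max\{2,p\}$, we can choose $\varsigma\in(0,\min\{1,p-1\})$ so small that $\gamma_1:=(1+\varsigma)(\gamma-1)$ satisfies one of the following:

$$\text{(I)}\ \ \gamma<p\ \text{ and }\ \gamma_1\le p-1-\varsigma;\qquad\qquad\text{(II)}\ \ \gamma<2\ \text{ and }\ \gamma_1\le1.$$

**Step 1: an energy estimate.** For $\kappa\ge\max\{K,1\}$ put

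$$w=\max\{u/\kappa,1\},\qquad F=w^{(p-1-\varsigma)/p}-1,\qquad\mathcal J(w)=\int_1^w(1-\xi^{-\varsigma})\,d\xi .$$

Apply Lemma 2.1 with $V=u$, $\phi=1$ and $H(u)=\kappa^2\mathcal J(w)$. On $\{u>\kappa\}$ we have

$$H'(u)=\kappa(1-w^{-\varsigma})\le\kappa,\qquad H''(u)=\varsigma w^{-1-\varsigma}.$$

Both $H'(u(t))$ and $F(t)$ belong to $W_0^{1,p}(\Omega)$. Also $H(u_0)=0$, so $y=\kappa^2\int\mathcal J(w)\ge0$.

On $\{u>\kappa\}$, Young's inequality gives

$$\kappa C_2|Du|^{p/\gamma'}\le\tfrac12C_0H''(u)|Du|^p+C\kappa^\gamma w^{\gamma_1}.$$

Moreover $H''(u)u^\gamma+\kappa u^{\gamma-1}\le2\kappa^\gamma w^{\gamma_1}$ there, and $H''(u)|Du|^p$ is a constant multiple of $\kappa^p|DF|^p$. Thus (Q1) and (Q3) yield

$$g\le-2c\,\kappa^p\|DF\|_p^p+C\int_{\{u>\kappa\}}\big(\kappa^\gamma w^{\gamma_1}+\kappa\varphi\big).$$

In case (I), use $w^{\gamma_1}\le2^p(1+F^p)$ and Poincaré's inequality. In case (II), use $w^{\gamma_1}\le C(1+\mathcal J(w))$. As $\kappa\to\infty$, we have $\kappa^{\gamma-p}\to0$ in the first case and $\kappa^{\gamma-2}\to0$ in the second. So, once $\kappa$ exceeds a constant depending on the data,

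$$g\le-c\,\kappa^p\|DF\|_p^p+\frac y{2\|l\|_{L^1}}+C\int_{\{u>\kappa\}}(\kappa^\gamma+\kappa\varphi).$$

Put

$$Z=\Big\|\,l*\int_{\{u>\kappa\}}(\kappa^\gamma+\kappa\varphi)\Big\|_{L^\infty(0,T)},$$

which is finite because $[\varphi]<\infty$. From $y\le l*g$ we get

$$y+c\,\kappa^p\,l*\|DF\|_p^p\le\frac{l*y}{2\|l\|_{L^1}}+CZ .$$

The operator $y\mapsto l*y/(2\|l\|_{L^1})$ is positive and has norm at most $\frac12$ on both $L^1(0,T)$ and $L^\infty(0,T)$. Iterating the inequality shows that $y\le2CZ$. Consequently

$$\kappa^2\int\mathcal J(w)+\kappa^p\,l*\|DF\|_p^p\le CZ\quad\text{a.e. in }(0,T). \tag{5.1}$$

**Step 2: iteration.** Let $\kappa$ be as in Step 1, and put $\kappa_j=\kappa(2-2^{-j})$. Let $w_j,F_j$ be the functions belonging to the level $\kappa_j$, and set

$$f_j=\min\{F_j,1\},\qquad X_j=\Big\|\,l*\int_{\{u>\kappa_j\}}\big(\kappa^{\gamma-2}+\kappa^{-1}\varphi\big)\Big\|_{L^\infty(0,T)} .$$

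The sequence $X_j$ is nonincreasing, and $X_0\le C\kappa^\gamma$.

On $\{u>\kappa_{j+1}\}$ we have $w_j\ge1+2^{-j-2}$. Hence $\mathcal J(w_j)\ge c4^{-j}$ and $f_j\ge c2^{-j}$ there. By (5.1),

$$|\{u(t)>\kappa_{j+1}\}|\le\min\{|\Omega|,\,C4^jX_j\},\qquad l*\|Df_{j+1}\|_p^p\le C\kappa^{2-p}X_j .$$

Apply Lemma 2.2, with $n=N$, to $f_{j+1}$, and then use Hölder's inequality in time. For any fixed $\varkappa\in(0,p\varepsilon/N]$ there is $\Theta>1$ such that

$$\kappa^{-1}\,l*\int_{\{u>\kappa_{j+2}\}}\varphi\le C\Theta^j\kappa^{-1}(\kappa^{2-p}X_j)^{1/m'}X_j^{\frac1m+\varkappa}=C\Theta^j\kappa^{1-\bar p}X_j^{1+\varkappa}.$$

Here the bound by $|\Omega|$ allowed us to lower the exponent $p\varepsilon/N$ to $\varkappa$.

For the other term, choose $m_1\in(1,\infty)$ such that $\bar p_1:=p/m_1'+2/m_1>\gamma$. This is possible because $\gamma<\max\{2,p\}$. Then choose $\sigma_1$ so large that $\varepsilon_1:=1-\frac1{m_1}-\frac N{p\sigma_1}>0$. The same argument, with the weight $\mathbf 1_\Omega$ and the exponents $(\sigma_1,m_1)$, gives for $\varkappa\le p\varepsilon_1/N$

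$$\kappa^{\gamma-2}\,l*|\{u>\kappa_{j+2}\}|\le C\Theta^j\kappa^{\gamma-\bar p_1}X_j^{1+\varkappa}.$$

Put $\xi_0=\min\{\bar p-1,\bar p_1-\gamma\}>0$ and $\varkappa=\min\{p\varepsilon/N,\ p\varepsilon_1/N,\ \xi_0/(2\gamma)\}$. Then

$$X_{j+2}\le C\kappa^{-\xi_0}\Theta^jX_j^{1+\varkappa}.$$

By (2.4), $X_j\to0$ provided that $X_0\le c\kappa^{\xi_0/\varkappa}$. Since $X_0\le C\kappa^\gamma$ and $\xi_0/\varkappa\ge2\gamma$, this holds once $\kappa$ exceeds a constant depending on the data.

For such $\kappa\ge K$ we obtain $l*|\{u>2\kappa\}|=0$. Convolving with $k$ shows that $u\le2\kappa$ a.e. in $\Omega_T$. ∎

## 6. The corollaries and an example

If $l$ is nonincreasing, then $d(\tau)=2\int_0^\tau l-\int_{T-\tau}^Tl$. Hence

$$\tau\,l(\tau)\le\int_0^\tau l\le d(\tau)\le2\int_0^\tau l. \tag{6.1}$$

*Proof of Corollary 3.* We may assume $s<\infty$. Take $\sigma=s$ and $m=s/q'$. Then (1.3) holds, and (1.4) shows that $[\psi]<\infty$ for every $\psi\in L^s(\Omega_T)$.

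By [VZ, Proposition 2.1], $L^{2q}(0,T;L^2)\cap L^p(0,T;W_0^{1,p})$ embeds in $L^r(\Omega_T)$. Applying this to $(\pm u-K)_+$ for large $K$ gives $u\in L^{\max\{r,2,p\}}(\Omega_T)$. So $A\in L^{p'}$ and $B\in L^1$, and $u$ is a weak solution in our sense.

If $\gamma<\max\{2,p\}$, apply Theorem 2 to $\pm u$. Otherwise $\gamma<r$, and (1.2) applies to $\pm u$. In either case $u$ is bounded, so Theorem 1 applies when $\varphi_1^{p'}\in L^s(\Omega_T)$. The bound on $d$ follows from (6.1) and Hölder's inequality. ∎

*Proof of Corollary 4.* Theorem 1 shows that 2 implies 1.

Conversely, let $f\in L^\infty(0,T)$. The function $u_f=l*f$ is continuous and independent of $x$. It is a bounded weak solution with $u_0=0$ and right-hand side $f$. The linear functional

$$f\mapsto u_f(T)-u_f(T-\tau)=\int_0^T\big(l(t)-l(t-\tau)\big)f(T-t)\,dt$$

has norm exactly $d(\tau)$ on $L^\infty(0,T)$. In particular, the time modulus in (1.5) is optimal up to the value of $\theta$.

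If 1 holds, the closed, convex, symmetric sets

$$\mathcal F_j=\big\{f:\ |u_f(T)-u_f(T-\tau)|\le j\tau^{1/j}\ \text{ for all }0<\tau\le\min\{1,T/2\}\big\},\qquad j\in\mathbb N,$$

cover $L^\infty(0,T)$. By Baire's theorem, one of them contains a ball about the origin. Hence $d(\tau)\le C\tau^{1/j}$ for small $\tau$, which is 2.

Finally, let $l$ be nonincreasing. By (6.1), (K2) implies 2. Conversely, 2 and (6.1) give $l(\tau)\le C\tau^{\beta-1}$ for small $\tau$, which implies (K2). ∎

**Example: the condition $\varphi_1^{p'}\in L^1$ does not give continuity.** Let $N\ge4$ and $p=2$, let $\Omega$ be the unit ball, and write $x=(\hat x,x_N)$. Put

$$u=u_0=\frac{x_N}{|x|}\in W^{1,2}(\Omega),\qquad W(x)=\frac{e_N}{|\hat x|}\in L^2(\Omega).$$

Then $\operatorname{div}W=0$ and

$$W\cdot Du=\frac{|\hat x|}{|x|^3}\ge\frac{|\hat x|^2}{|x|^4}=|Du|^2 .$$

Let $b=0$. Define $a(x,\eta)=W(x)$ if $W(x)\cdot\eta\ge|\eta|^2$, and $a(x,\eta)=\eta$ otherwise. Then (Q1)–(Q3) and (Q5) hold with $\varphi_0=\varphi_2=0$ and $\varphi_1=|W|$. For every kernel, $u$ is a bounded stationary weak solution of (1.1), and it is discontinuous at the origin. So some additional assumption on $\varphi_1$ is necessary in Corollary 3.
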